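# Optimal cloaking of a gold particle by a single molecule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single molecule can remove part of the shadow of a metal nanoparticle. We determine, up to constant factors, how much of the shadow must remain when the particle may have any shape and the molecule any position, orientation and frequency. The remaining fraction scales as $\min\{1,\delta^2\ln^2[1+(s/\beta)^{1/6}]\}$. Here $\delta$ measures the loss of the metal, while $s$ and $\beta$ are the extinction cross sections of the particle and the molecule in units of that of an ideal atom. We prove the limit from the full Maxwell equations and construct particles that attain it. Within this model, cloaking becomes complete for small particles at fixed metal loss, and decoherence of the molecule costs only a squared logarithm.

---

Two obstacles in a beam usually block more light than one. On the nanoscale this can fail, because the fields scattered by neighboring objects interfere. An ideal two-level emitter has the resonant cross section $\sigma_0=3\lambda^2/2\pi$, where $\lambda$ is the wavelength in the host [1]. It can therefore compete with a gold nanoparticle and cancel much of its response [2–4]. Zirkelbach *et al.* observed this with one dibenzoterrylene (DBT) molecule, which raised the transmitted power by 10% behind a particle that blocked about half of a focused beam [5]. Related dips have been seen with single quantum dots [6].

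How far can the effect be taken? Single-mode theories leave a fraction $1/(1+\mathcal C)$ of the shadow, where $\mathcal C$ is the cooperativity [7,8]. Multipole and full-wave studies treat selected geometries [4,9,10]. In the closest earlier work, Chen, Sandoghdar and Agio computed a residual extinction of about $10^{-3}\sigma_0$ for an ideal emitter between two gold cones [4]. Three difficulties stand between these results and the optimum. First, the field of a molecule excites all the lossy modes of the metal. Second, a real molecule absorbs and scatters light itself. Third, the particle can have any shape. In this Letter, we account for all three and obtain matching upper and lower bounds. The work is theoretical, and the proofs are in the Supplementary Information (SI).

We consider a metal of permittivity $\varepsilon$ in a lossless host of permittivity $\varepsilon_h$, and write

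$$\chi=\varepsilon/\varepsilon_h-1,\qquad 1/\chi=-L-i\delta .$$

The quantity $1/\delta=|\chi|^2/\mathrm{Im}\,\chi$ is the material figure of merit of Miller *et al.* [11]. Gold at a vacuum wavelength of 740 nm has $\varepsilon\approx-19.5+1.2i$ [12]. With $\varepsilon_h=2.25$, this gives $L\approx0.103$ and $\delta\approx5.7\times10^{-3}$.

The beam is a free Maxwell field $F$ of peak amplitude 1, and cross sections refer to its peak intensity. A *particle* is any bounded region $V$ filled with the metal, in one piece or several. We require only that its volume satisfy $|V|\le\lambda^3$ and that it lie in the bright part of the beam, $|F|\ge1/2$. For the designs, we use a plane wave or the aberration-free focus of a radially polarized beam, the type of beam used in Ref. [4].

The molecule is a weakly driven linear point dipole outside the metal, with polarizability

$$\alpha=\frac{6\pi/k^3}{\Delta-i/\beta},\qquad k=\frac{2\pi}{\lambda}.$$

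The real parameter $\Delta$ is its normalized detuning. The coherent fraction $\beta\in(0,1]$ is the radiative width of the zero-phonon line divided by the homogeneous width, so the molecule alone has the resonant cross section $\beta\sigma_0$. For unit quantum yield, the data of Ref. [5] give $\beta\approx0.4$ for unperturbed DBT, and $\beta\approx0.04$ with the dephasing measured near gold.

Let $\sigma_b$ be the extinction of the bare particle and $\sigma_c$ that of the particle and molecule together. Our goal is to find

$$S=\inf\{\sigma_c/\sigma_0:\ \sigma_b\ge s\,\sigma_0\},$$

where the infimum runs over all particles and all positions, orientations and detunings of the molecule.

**Theorem.** *Fix $0<L<1/3$. There are constants $c,C>0$, depending only on $L$, with the following property. Let $0<\delta\le1$, $0<\beta\le1$ and $0<s\le0.9$. Suppose that some particle has $\sigma_b\ge s\sigma_0$, which is always so if $\delta s\le c$. Then, in the radially polarized focus,*

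$$cR\le\frac Ss\le CR,\qquad R=\min\Big\{1,\ \delta^2\ln^2\!\big[1+(s/\beta)^{1/6}\big]\Big\}.\tag{1}$$

*The lower bound holds for every beam. For a plane wave, the upper bound holds when $s\ge\beta$, and $S/s\le C\delta^2(s/\beta)^{1/4}$ when $s<\beta$.*

The factor $\delta^2$ has a simple origin. A resonant particle absorbs in proportion to $|V|/\delta$. Once the molecule cancels the drive of the resonant mode, only detuned modes remain, and they absorb in proportion to $\delta|V|$. The other factor depends on which partner has the larger shadow, that is, on $x=s/\beta$.

For $x\le1$, the law reads $\delta^2x^{1/3}$. The molecule creates a dark circle around itself, on which its near field cancels the beam. A ring of resonant spheroids placed on this circle attains the limit. No shape can do better in order of magnitude, because the dipole field cannot cancel the beam on a whole surface in the near zone. For any fixed metal loss and any fixed $\beta$, the remaining fraction tends to zero with $s$.

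For $x\gg1$, the law reads $\delta^2\ln^2x$, until this reaches unity. The molecule is now too weak to oppose the beam directly. The limit is attained by a chain of about $\ln x$ spheroids that shrink geometrically toward the molecule. This geometry adapts the nanolens of Li, Stockman and Bergman [13]. We tune it so that neither its resonant mode nor its cloaked state grows along the chain. For a fixed antenna, the single-mode residual $1/(1+\mathcal C)$ grows as $1/\beta$ while it is small. Redesigning the particle reduces this penalty to $\ln^2(1/\beta)$.

An explicit example is a molecule at the center of a hollow gold sphere filled with the host. Choose the cube of the ratio of its radii to be $\frac92(\frac13-L)(\frac23-L)$. For every fixed $\beta$ and a suitable detuning,

$$\lim_{\text{radius}\to0}\frac{\sigma_c}{\sigma_b}\le\frac{\delta^2}{(\frac13-L)(\frac23-L)}.\tag{2}$$

For the gold parameters above, the ratio of the radii is 0.84 and the right side is $2.5\times10^{-4}$. The molecule thus removes more than 99.97% of the extinction. This figure concerns a small shadow, so it is not directly comparable with the large antenna of Ref. [4].

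Earlier general bounds limit the extinction per volume [11], the performance of a cloak around a given object [14], or switching at a given cooperativity [15]. Equation (1) optimizes over the object itself and leaves the cooperativity free. It shows that stronger coupling cannot drive the residual to zero at a fixed bare shadow, contrary to the single-mode formula.

We have not evaluated $c$ and $C$, and for plane waves with $s\ll\beta$ a gap remains between the exponents $1/3$ and $1/4$. The model assumes a local permittivity, which fails for very small features, such as those that room-temperature linewidths would demand. If the metal also enhances the red-shifted decay of the molecule, this broadening must be included in $\beta$. Optimizing short chains under a minimum feature size is a natural next step toward an experiment.

## Supplementary Information

### A. Model and energy balance

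We set $k=1$, so $\sigma_0=6\pi$, and place the molecule at the origin with real unit orientation $u$. Constants $c,C$ may change from line to line and never depend on $\delta,s,\beta$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Hermitian product and norm of $L^2(V;\mathbb C^3)$, $(\cdot,\cdot)$ for the bilinear product, and $\|\cdot\|_1$ for the $L^1$ norm.

The Green operator splits as

$$G=(1+\nabla\nabla)\frac{e^{ir}}{4\pi r}=-\Pi+G'.$$

Here $\Pi$ is the orthogonal projector onto gradient fields in $L^2(\mathbb R^3)$. For $r\ne0$, the kernel of $-\Pi$ is $D=(3\hat r\hat r-1)/4\pi r^3$. The explicit formula gives $|G'|\le C/r$, $|\mathrm{Im}\,G|\le1/6\pi$ and, for $r\le1$, $|\nabla G'|\le C/r^2$. As a bounded Helmholtz solution, the beam obeys $|\nabla F|\le C$.

Put $g(r)=G(r)u$ and $A=1/\chi-G$ on $V$. The polarization $P$ of the metal and the molecular dipole $p$ satisfy

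$$AP=F+pg,\qquad p/\alpha-(g,P)=u\cdot F(0).\tag{S1}$$

For $X=(P,p)$, this system has the form $(\mathcal H-iW)X=\mathcal F$, with $\mathcal H$ and $W$ real and symmetric. The extinction is

$$\mathrm{Im}\langle\mathcal F,X\rangle=\langle X,WX\rangle\equiv\|X\|_W^2=\delta\|P\|^2+\mathrm{Rad}(P,p)+\Big(\frac1\beta-1\Big)\frac{|p|^2}{6\pi}.\tag{S2}$$

The scattered power $\mathrm{Rad}$ is the nonnegative quadratic form with kernel $\mathrm{Im}\,G$. It satisfies

$$\mathrm{Rad}(0,p)=|p|^2/6\pi,\qquad \mathrm{Rad}(P,p)\le(\|P\|_1+|p|)^2/6\pi .$$

Since $W$ is coercive, (S1) has a unique solution $(P_c,p)$. The bare problem is $AP_b=F$, and (S2) holds for it with $p=0$. Using $\sigma_b\le\|F\|\,\|P_b\|$, we obtain

$$\delta\|P_c\|^2\le\sigma_c,\qquad \delta\|P_b\|^2\le\sigma_b\le|V|/\delta.\tag{S3}$$

The last inequality is the bound of Ref. [11].

Two further estimates let us design particles using only lossless equations. They are in the spirit of the variational principles of Ref. [16]. Let $H=-L-\mathrm{Re}\,G$ on $V$. If $H\Phi=0$, then $\langle\Phi,F\rangle=-i\langle\Phi,WP_b\rangle$, and the Cauchy–Schwarz inequality gives

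$$\sigma_b\ge\frac{|\langle\Phi,F\rangle|^2}{\delta\|\Phi\|^2+\|\Phi\|_1^2/6\pi}.\tag{S4}$$

Next, let $X=(P,p)$ solve $\mathcal HX=\mathcal F$, that is,

$$HP=F+p\,\mathrm{Re}\,g,\qquad \Delta p/6\pi=u\cdot F(0)+(\mathrm{Re}\,g,P).\tag{S5}$$

If $Y$ is the true solution of (S1), then

$$\sigma_c=\mathrm{Im}\langle X,\mathcal HY\rangle=\mathrm{Im}\langle X,\mathcal HX+iWY\rangle\le\|X\|_W\sqrt{\sigma_c}.$$

Therefore

$$\sigma_c\le\|X\|_W^2\le\delta\|P\|^2+\big(\|P\|_1^2+|p|^2/\beta\big)/3\pi.\tag{S6}$$

### B. Lower bound: the power law

We show that $\sigma_b\ge s\sigma_0$ implies

$$\sigma_c\ge c\,\delta^2s\min\{1,x^{1/3}\}.\tag{S7}$$

Let $f=F+pg$. We first claim that, for $|p|$ below an absolute constant and $0<\eta\le1/4$,

$$\big|\{r\in V:|f|<\eta\}\big|\le C|p|\eta^2.\tag{S8}$$

On this set $1/4\le|pg|\le5/4$, so it is empty if $p=0$. Otherwise put $d=|p|^{1/3}$ and $r=d\xi$. The kernel estimates confine $\xi$ to a fixed shell $c\le|\xi|\le C$. There, in the $C^1$ norm,

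$$\mathrm{Re}\big(e^{-i\arg p}f\big)=D(\xi)u+\text{const}+O(d).$$

The Jacobian of $Du$ is symmetric and traceless. It never vanishes, because $\xi\cdot\nabla(Du)=-3Du\ne0$. Its rank is therefore at least two.

Cover the shell by finitely many cubes, in each of which a fixed $2\times2$ submatrix of the Jacobian stays close to an invertible matrix. For small $d$, two components of the map are then uniformly bi-Lipschitz in two coordinates, at each value of the third. The set thus has $\xi$-volume at most $C\eta^2$, which proves (S8).

Chebyshev's inequality now gives $|V|\le C|p|\eta^2+\|f\|^2/\eta^2$. Optimizing over $\eta\le1/4$,

$$|V|\le C\big(\|f\|^2+|p|^{1/2}\|f\|\big).\tag{S9}$$

Write $\sigma_c=\delta^2y$. We may assume that $y$ is below a small absolute constant, since (S7) is otherwise immediate. Schur's test and $|V|\le\lambda^3$ give $\|A\|\le C$, so $\|f\|^2=\|AP_c\|^2\le C\delta y$. Combining (S2) with $\mathrm{Rad}(0,p)\le2\,\mathrm{Rad}(P_c,p)+2\,\mathrm{Rad}(P_c,0)$ gives

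$$|p|^2\le C\beta\delta y\,(\delta+|V|).\tag{S10}$$

Hence $|p|$ is small enough for (S9), which yields $|V|\le C(\delta+|p|)$. Inserting this into (S10) gives $|p|\le C\delta$. It follows that $|V|\le C\delta$, and then that $|p|\le C\delta\sqrt{\beta y}$. Finally, (S3) and (S9) give

$$s\le|V|/\delta\le C\big(y+\beta^{1/4}y^{3/4}\big),$$

which is (S7).

### C. Lower bound: the logarithm

Let $x\ge x_0$, where $x_0$ is a large absolute constant. Then $\beta\le1/2$, so (S2) gives $|p|^2\le12\pi\beta\sigma_c$. Put $\rho=\sqrt{\sigma_c/\sigma_b}$.

Let $E_0=u\cdot F(0)+(g,P_b)$ be the field at the molecule's position in the bare problem. The difference $Y=(P_c-P_b,p)$ solves $(\mathcal H-iW)Y=(0,E_0)$. The triangle inequality then gives

$$|pE_0|\ge\|Y\|_W^2\ge(1-\rho)^2\sigma_b.\tag{S11}$$

We bound the same product from above by reciprocity. Set

$$r_1^3=\delta s\,x^{-2/3},\qquad r_2^3=\delta s\,x^{-1/3},\qquad \ell=\ln(r_2/r_1)=\tfrac19\ln x .$$

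Let $h$ equal 1 for $r\le r_1$, vanish for $r\ge r_2$, and be linear in $\ln r$ in between. Since $A$ is symmetric for the bilinear product,

$$(P_b,[h,A]P_c)=(P_b,h(F+pg))-(F,hP_c).$$

Rearranging,

$$pE_0=p\,u\cdot F(0)+p\,(P_b,(1-h)g)+(P_b,[h,A]P_c)+(P_c-P_b,hF).\tag{S12}$$

To estimate the commutator, note that $h\nabla w=\nabla(hw)-w\nabla h$ and $|\nabla h|\le1/\ell r$. Hardy's inequality on $\mathbb R^3$, $\|w/r\|\le2\|\nabla w\|$, gives $\|(1-\Pi)h\Pi\|\le2/\ell$. Hence $\|[h,\Pi]\|\le4/\ell$.

The Hilbert–Schmidt norm of $hG'$ on $V$ is at most $Cr_2^{3/2}$, because $\int_V|r-r'|^{-2}d^3r'\le C|V|^{1/3}$. Also $\|(1-h)g\|\le Cr_1^{-3/2}$ and $\|hF\|\le Cr_2^{3/2}$.

Divide (S12) by $\sigma_b\ge s$ and use (S3) and (S11). The four terms give, in order,

$$(1-\rho)^2\le C\Big[\rho x^{-1/2}+\frac\rho\delta x^{-1/6}+\frac\rho\delta\Big(\frac1{\ln x}+x^{-1/6}\Big)+x^{-1/6}\Big].$$

For large $x_0$, either $\rho\ge1/2$ or $\rho\ge c\,\delta\ln x$. Thus $\sigma_c\ge cs\min\{1,\delta^2\ln^2x\}$. Together with (S7) for $x\le x_0$, this proves the lower bound in (1).

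### D. Clusters of spheroids

From now on $u=F(0)=\hat z$. The radially polarized focus is invariant under rotations about $\hat z$ and obeys $F(-r)=F(r)^*$. An example with $|F|\le1$ is

$$F(r)=\frac3{4\pi}\int_{\hat k_z>0}(1-\hat k\hat k)\hat z\,e^{i\hat k\cdot r}\,d\Omega .$$

**One spheroid.** On a prolate spheroid with axis $\hat z$, the constant field $\hat z$ is an eigenvector of the restriction of $\Pi$. Its eigenvalue is the depolarization factor $N$, which ranges over $(0,1/3)$ with the aspect ratio. We show that it is simple and isolated.

On a smooth bounded domain, the spectrum consists of $0$, $1$ and the eigenvalues on gradients of harmonic functions, together with their only accumulation point $1/2$ [17]. For a spheroid with surface coordinate $\xi>1$, separation of variables gives these eigenvalues as

$$\frac{N_{lm}}{1-N_{lm}}=\frac ab,\qquad a=\frac{\partial P_l^m}{\sqrt q\,P_l^m},\qquad b=-\frac{\partial Q_l^m}{\sqrt q\,Q_l^m}.$$

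Here $P_l^m,Q_l^m$ are Legendre functions, $\partial=(\xi^2-1)\,d/d\xi$ and $q=l(l+1)(\xi^2-1)+m^2$. Legendre's equation becomes

$$\partial a=\sqrt q\,(1-a^2)-\nu a,\qquad \partial b=\sqrt q\,(b^2-1)-\nu b,\qquad \nu=\frac{\partial q}{2q}\le\xi .$$

Use the subscript 0 for $(l,m)=(1,0)$. Then $\nu_0=\xi$ and $a_0^2=(\xi^2-1)/2\xi^2<1$. Also $b_0>1$, since $b_0$ can cross 1 only downward and tends to $\sqrt2$ at infinity.

For $l\ge2$ we have $q>q_0$, so both $a-a_0$ and $b-b_0$ have a positive derivative at any zero.

- As $\xi\to1$, we have $a_0\to0$, while $a\to1$ if $m\ne0$ and $a/a_0\to\sqrt{l(l+1)/2}$ if $m=0$. Hence $a>a_0$ everywhere.
- As $\xi\to\infty$, we have $b\to\sqrt{(l+1)/l}<\sqrt2$. Hence $b<b_0$ everywhere.

Thus $N_{lm}>N$ for $l\ge2$. Also $N_{1,\pm1}=(1-N)/2>N$, which proves the assertion.

After an affine map to the unit ball, $\Pi$ is a restricted Fourier multiplier that is norm continuous in the aspect ratio. So for all $N$ in a fixed interval around $L$, the rest of the spectrum stays a fixed distance from $L$.

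**Several spheroids.** Take disjoint spheroids $V_j$ with volumes $v_j$ and factors $N_j$ in that interval. Let $e_j=\hat z/\sqrt{v_j}$ on $V_j$. Write $H=H_0+B$, where $H_0$ is the direct sum of the operators $\Pi-L$ on the separate spheroids.

For small $B$, the compression of $H$ to the orthogonal complement of the $e_j$ has a uniformly bounded inverse $Z$, given by a Neumann series. We set $Ze_j=0$. Then $HP=f$ is equivalent to

$$M\psi=\hat f,\qquad P=Zf+(1-ZB)\sum_j\psi_je_j,\tag{S13}$$

where $M_{ij}=\langle e_i,(H-BZB)e_j\rangle$ and $\hat f_j=\langle e_j,(1-BZ)f\rangle$. The matrix $M$ is real, symmetric and continuous in the geometry.

If $M\varphi=0$ with $\varphi$ real, then $\Phi=(1-ZB)\sum_j\varphi_je_j$ satisfies $H\Phi=0$ and $\langle\Phi,f\rangle=\varphi\cdot\hat f$.

Below, $\eta$ is a small fixed tolerance. In both designs, (S4) will take the form

$$\frac{\sigma_b}{\sigma_0}\ge(1-O(\eta))\frac{800s}{12\pi+800s}\ge s,\tag{S14}$$

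where the last step uses $s\le0.9$.

### E. The ring

Let $x\le1$ and $\delta s\le c_1$. Place $n$ identical spheroids of volume $(\zeta d)^3$ evenly on a circle of radius $d$ around the molecule, in the plane $z=0$. Choose

$$n=\lceil x^{-1/6}\rceil,\qquad\zeta=\zeta_0x^{1/6},\qquad |V|=n\zeta^3d^3=800\,\delta s .$$

Then $d^3\le C\delta s^{2/3}$, so $d\le Cx^{1/6}$, and $d$ is small when $c_1$ is small. Summing the block norms of $B$ gives $\|B\|\le C[(n\zeta)^3+d^2]$. We choose $\zeta_0$ and then $c_1$ so that $\|B\|$, $\zeta$ and $d$ are below $\eta$.

The matrix $M$ is circulant. Its eigenvalue on $\varphi=(1,\dots,1)/\sqrt n$ is $N-L+O(\eta)$, which vanishes for some $N$ by continuity. The resulting mode has $\|\Phi\|^2\le2$, and both $\langle\Phi,F\rangle$ and $\|\Phi\|_1$ equal $\sqrt{|V|}\,(1+O(\eta))$. This proves (S14).

With $p_0=4\pi d^3$, we have $p_0\,\mathrm{Re}\,g=-\hat z+O(\zeta+d)$ and $F=\hat z+O(d)$ on $V$. Put

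$$p=-\frac{\langle\Phi,F\rangle}{\langle\Phi,\mathrm{Re}\,g\rangle}=p_0\,[1+O(\zeta+d)],\qquad f=F+p\,\mathrm{Re}\,g .$$

By rotational symmetry all $\hat f_j$ are equal, so $\langle\Phi,f\rangle=0$ forces $\hat f=0$. Thus $P=Zf$ solves $HP=f$, with $\|P\|\le C(\zeta+d)\sqrt{|V|}$.

Under reflection in the plane $z=0$, the fields $\Phi$, $\mathrm{Re}\,g$ and $\mathrm{Re}\,F$ have one parity and $\mathrm{Im}\,F$ has the other. Hence $p$ and $(\mathrm{Re}\,g,P)$ are real, and a real $\Delta$ satisfies (S5). Equation (S6) now gives

$$\sigma_c\le C\delta^2s\Big[(\zeta+d)^2+\frac{x}{n^2\zeta^6}\Big]\le C\delta^2s\,x^{1/3}.\tag{S15}$$

For a plane wave, take $n=1$ and $\zeta=\zeta_0x^{1/8}$, and center the spheroid in the phase front through the molecule. Reflection in that front supplies the parity argument. Now $d^3\le C\delta s^{5/8}$, so $d$ is again small and $d\le Cx^{1/8}$. The first inequality of (S15) gives $\sigma_c\le C\delta^2s\,x^{1/4}$.

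### F. The chain

Let $x>1$, $n=2+\lceil\ln x\rceil$ and $\delta n\le c_2$. Center spheroid $j=1,\dots,n$ at $z_j\hat z$, where

$$v_j=\tau z_j^3,\qquad v_1=800\,\delta sn,\qquad v_{j+1}=(\kappa\theta_j)^2v_j .$$

Here $\kappa$ and $\tau$ are small constants, and we put $t=\tau\kappa/2\pi$. The adjustable parameters are $\theta_j\in[\frac12,2]$ and $N_j\in[L-5t,L+5t]$.

**Couplings.** The kernel estimates give $\|B_{jj}\|\le Cz_1^2$ and $\|B_{ij}\|\le C\tau(2\kappa)^{|i-j|}$ for $i\ne j$. For neighbors,

$$\langle e_j,Be_{j+1}\rangle=-t\theta_j\big[1+O(\kappa^{2/3}+\tau^{1/3}+z_1^2)\big].$$

Use the submultiplicative norm $\|B\|_*=\sup_i\sum_j2^{|i-j|}\|B_{ij}\|$. For $z_1^2\le t$, we have $\|B\|_*=O(t)$ and $\|Z\|_*=O(1)$, so $\|BZB\|_*=O(t^2)$. Choosing $\kappa$, then $\tau$, then $c_2$ small, we obtain uniformly in $n$

$$M=\mathrm{diag}(N_j-L)-t\Theta+E,\qquad\|E\|_*\le\eta t.\tag{S16}$$

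The only nonzero entries of $\Theta$ are $\Theta_{j,j+1}=\Theta_{j+1,j}=\theta_j$.

**Tuning.** Let $\varphi=(1,1,-1,-1,1,1,\dots)$ and $w^0_j=\varphi_j\varphi_{j+1}=(-1)^{j+1}$. For $1\le j,k<n$ define

$$T_{jk}=-\sum_{i\le\min(j,k)}\ \sum_{l>\max(j,k)}\varphi_i\varphi_lM_{il}.$$

By (S16), each entry of $T$ differs from that of $\mathrm{diag}(t\theta_jw_j^0)$ by at most $\eta t\,2^{-|j-k|}$. In particular, $T^{-1}$ has norm at most $C/t$ on $\ell^1$. Consider the continuous map

$$N_j\mapsto N_j-\varphi_j(M\varphi)_j,\qquad\theta_j\mapsto\theta_j+1-(Tw^0)_j/t .$$

Its values lie within $5t$ of $L$ and within $3\eta$ of 1, so it maps the parameter box into itself. Brouwer's fixed-point theorem provides a chain with

$$M\varphi=0,\qquad Tw^0=t\,(1,\dots,1).\tag{S17}$$

**Bare state.** On each $V_j$, the mode $\Phi$ differs from $\varphi_je_j$ by $O(t)$ in norm. Thus $\|\Phi\|^2\le2n$, while $\langle\Phi,F\rangle$ and $\|\Phi\|_1$ equal $\sqrt{v_1}\,(1+O(\eta))$. This proves (S14).

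**Cloaked state.** Put $\mu=\tau/(2\pi\sqrt{v_n})$. On $V_j$, the norms of $F$ and $\mathrm{Re}\,g$ are at most $\sqrt{v_1}(2\kappa)^{j-1}$ and $C\mu(2\kappa)^{n-j}$, respectively. The weighted norm bounds then give

$$|\hat F_j|\le C\sqrt{v_1}\,2^{-j},\qquad|\widehat{\mathrm{Re}\,g}_j|\le C\mu\,2^{j-n},\qquad\langle\Phi,\mathrm{Re}\,g\rangle=\varphi_n\mu\,(1+O(\eta)).$$

Choose $p$ so that $f=F+p\,\mathrm{Re}\,g$ is orthogonal to $\Phi$. Then $|p|\le C\sqrt{v_1}/\mu\le Cv_12^{-n}$.

To solve $M\psi=\hat f$, write $\psi_j=\varphi_jy_j$ and $w_j=y_j-y_{j+1}$, with $y_n=0$. Since $M\varphi=0$,

$$\varphi_i(M\psi)_i=\sum_l\varphi_i\varphi_lM_{il}(y_l-y_i).$$

Summing over $i\le j$ turns the system into

$$Tw=J,\qquad J_j=\sum_{i\le j}\varphi_i\hat f_i\quad(j<n).$$

The sum for $j=n$ vanishes on both sides. With $J_*=\langle\Phi,F\rangle$, we have $|J_j-J_*|\le C\sqrt{v_1}\,(2^{-j}+2^{j-n})$. By (S17),

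$$w=(J_*/t)\,w^0+T^{-1}(J-J_*).$$

The first term alternates in sign with constant magnitude, and the second has $\ell^1$ norm at most $C\sqrt{v_1}$. Hence $|y_j|\le C\sqrt{v_1}$, uniformly in $n$. By (S13), $P$ has norm at most $C\sqrt{v_1}$ on every spheroid.

Now set $\Delta=0$ and add a multiple of $\Phi$ to $P$ so that the second equation of (S5) holds. Because $|(\mathrm{Re}\,g,P)|\le C\mu\sqrt{v_1}$ and $1/\mu\le C\sqrt{v_1}$, the required coefficient is $O(\sqrt{v_1})$. The resulting solution obeys $\|P\|^2\le Cnv_1$ and $\|P\|_1\le Cv_1$. Since $4^{-n}\le1/x$, equation (S6) gives

$$\sigma_c\le C\big(\delta nv_1+v_1^2+4^{-n}v_1^2/\beta\big)\le C\delta^2s\,n^2\le CsR .$$

### G. Remaining cases

In the cases not yet covered, $R$ is bounded below by a positive constant. It suffices to find a particle with $s\sigma_0\le\sigma_b\le Cs$, because $\sigma_c\to\sigma_b$ as $\Delta\to\infty$.

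- If $\delta s\le c_1$, $x>1$ and $\delta n>c_2$, use the single resonant spheroid of Sec. E with $\zeta=\zeta_0$. Equations (S3) and (S14) give $s\sigma_0\le\sigma_b\le800s$.
- If $\delta s>c_1$, then $\delta$, $s$ and $x$ all exceed $c_1$. Any particle with $\sigma_b\ge s\sigma_0$ has $\sigma_b\le\lambda^3/\delta\le Cs$.

This completes the proof of the theorem. ∎

### H. The hollow sphere

Let the radii be $r_i<r_o$. Scale lengths by $r_o$, scale $p$ and the cross sections by $r_o^3$, and hold $\Delta r_o^3$ fixed. As $r_o\to0$, (S1) converges in norm to the system with $G=-\Pi$, $F=\hat z$ and a lossless molecule. This system is invertible, because the Schur complement for $p$ has a nonzero imaginary part. The solutions therefore converge, and the estimates of Sec. A apply to the limit with $\|X\|_W^2=\delta\|P\|^2$.

Electrostatics gives, on the shell,

$$\Pi\hat z=\tfrac13\hat z+\tfrac{4\pi}3r_i^3\,D\hat z,\qquad \Pi(D\hat z)=\tfrac23D\hat z+\frac{\hat z}{6\pi r_o^3}.$$

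The fields $\hat z$ and $D\hat z$ are orthogonal and span the two familiar dipolar shell plasmons [18]. Put $a=\frac13-L$ and $b=\frac23-L$, and take $(r_i/r_o)^3=9ab/2$. In the normalized basis,

$$H=\begin{pmatrix}a&\sqrt{ab}\\ \sqrt{ab}&b\end{pmatrix}.$$

Its null vector is proportional to $(\sqrt b,-\sqrt a)$, so (S4) gives $\sigma_b\ge|V|\,b/[(a+b)\delta]$.

Equation (S5) is solved by $P\propto(\sqrt a,\sqrt b)$ with $\|P\|^2=|V|/[a(a+b)]$, a real $p\neq0$ and a real $\Delta$. Hence $\sigma_c\le\delta|V|/[a(a+b)]$. Dividing gives $\sigma_c/\sigma_b\le\delta^2/ab$, which is (2). ∎
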